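# Normal Critical Values Are Valid for the Clark–West Test with Recursively Updated Forecasts

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Clark–West test is the standard out-of-sample comparison of a forecasting model with a nested benchmark. Its null limit is not normal when the models are re-estimated over time. It is nevertheless used with normal critical values, because simulations suggest that it then under-rejects. This paper proves that conjecture for recursive (expanding window) forecasts. The null limit is stochastically smaller than a standard normal for every sample split, number of predictors, forecast horizon and pattern of conditional heteroskedasticity. The proof rests on an exact Stein identity for self-normalized estimation risk. Two properties of the learner fix the sign of the remainder: (i) monotonicity and (ii) symmetry or a sign restriction. Without either one, the test can over-reject. We give three applications: nested least squares regressions, penalized and sign-restricted forecasts, and autoregressive $t$-ratios near a unit root. Rolling windows are not covered.

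## 1 Introduction

Much of empirical forecasting asks whether additional predictors improve on a simple benchmark, such as a random walk or a historical mean. The two models are then nested and their population forecasts coincide under the null, so the normal theory of Diebold and Mariano (1995) and West (1996) does not apply. Clark and McCracken (2001, 2005) derived the correct limits, which are ratios of Brownian functionals with nuisance parameters. Clark and West (2007) proposed to compare an adjusted loss differential with normal critical values anyway, and argued that the size would be slightly below the nominal level. This has become routine practice.

Their argument was numerical. It used simulated quantiles on a finite grid of sample splits and dimensions. Those quantiles cover homoskedastic one-step forecasts and models with a single extra predictor, and the other cases were supported by Monte Carlo experiments. To our knowledge the claim has not been proved, even for one predictor and homoskedastic errors.

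Later work has gone around the question. One can bootstrap the statistic (Clark and McCracken, 2012) or modify it so that it becomes normal (Pincheira et al., 2021; Corradi et al., 2024; Pitarakis, 2025). One can also keep the estimation window bounded (Clark and West, 2006; Giacomini and White, 2006). Hansen and Timmermann (2015) simplified the limit of the loss differential without studentization.

A related idea appears in Escanciano and Parra (2024). When the score of the loss has mean zero, the out-of-sample estimation risk is a martingale. Dividing it by its own standard error removes the scale and the distribution of the estimator. They use this to obtain a normal limit for a generic learner that is trained once. If the learner is updated, the martingale survives but normality does not, because the standard error now responds to the forecast errors in the numerator.

The main result of this paper is an exact formula for the resulting departure from normality, together with conditions that determine its sign. There are three practical consequences for recursive forecasts from stationary predictors:

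1. The one-sided Clark–West test is asymptotically valid at every level, with no simulation or bootstrap.
2. Its critical value cannot be lowered uniformly over designs.
3. The one-sided Diebold–Mariano test is also valid for nested one-step forecasts.

The method has several antecedents. We use the differential equation of Stein (1986). Woodroofe (1989) and Woodroofe and Coad (1997) obtained approximate corrections for $t$-ratios in sequential designs by combining Stein's identity with derivatives of the information with respect to the parameter. Our identity is an exact relative of those expansions. Shin et al. (2019) showed that monotone sampling and stopping rules determine the sign of the bias of sample means. General inequalities for self-normalized martingales, as in de la Peña et al. (2004), give exponential bounds but not the normal tail that a test requires.

The paper has three limitations. First, Clark and West also recommended their test for rolling windows, and we do not settle that case. Second, the Lasso is covered only for uncorrelated predictors and scores. Third, we bound the amount of under-rejection, but the bound is informative only when the number of predictors is large or the split is extreme.

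Section 2 gives the general results, Sections 3 to 5 the applications, and Section 6 concludes. Proofs are in the Appendix.

Throughout, $R$ and $P=T-R$ are the initial in-sample size and the out-of-sample size. The variable $Z$ is standard normal, with distribution function $\Phi$ and density $\phi$. Weak convergence is denoted by $\Rightarrow$, and $C$ is a constant that may change between expressions.

## 2 Main General Results

Let $\hat Y_{1t}$ and $\hat Y_{2t}$ be the forecasts of $Y_t$ from the benchmark and from the larger model. Write $e_t=Y_t-\hat Y_{1t}$ and $D_t=\hat Y_{2t}-\hat Y_{1t}$. The adjusted loss differential of Clark and West is
$$e_t^2-(e_t-D_t)^2+D_t^2=2e_tD_t .$$
For one-step forecasts their statistic is
$$\hat t=\frac{M_T}{\sqrt{V_T}},\qquad M_T=\sum_{t=R+1}^T e_tD_t,\qquad V_T=\sum_{t=R+1}^T\Big(e_tD_t-\frac{M_T}{P}\Big)^2 . \tag{1}$$
The test rejects for large $\hat t$, and does not reject if $V_T=0$. Under the null, $D_t$ vanishes at the population parameters, so $M_T$ consists entirely of estimation risk.

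We study limits of $(M_T,V_T)$ of the following form. Let $0\le a<1$ and let $W=(W_1,\dots,W_k)'$ be a standard Brownian motion. For $s\in[a,1]$ put
$$\xi_j(s)=\xi_j(a)+\int_a^s b_j(u)\,dW_j(u),\qquad H_j(s)=\psi_j(s,\xi_j(s)),$$
and
$$M=\sum_{j=1}^k\int_a^1H_j\,dW_j,\qquad V=\sum_{j=1}^k\int_a^1H_j^2\,ds. \tag{2}$$
Here $a$ is the limit of $R/T$ and $\xi_j(s)$ is the evidence accumulated on predictor $j$. The function $\psi_j$, which we call the learner, turns that evidence into a coefficient.

**Example (recursive least squares).** Here $\xi_j=W_j$, $b_j=1$ and $\psi_j(s,x)=\omega_jx/s$, with constants $\omega_j\ge0$. See Section 3. ∎

If the coefficients are frozen at time $a$, then $M$ is $N(0,V)$ given $\xi(a)$, and $M/\sqrt V$ is standard normal. This is the situation in Escanciano and Parra (2024). The next subsection shows that updating can invalidate the normal critical value.

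### 2.1 A Stylized Example

Let $k=1$, $a=0$, $\xi=W$ and $z=\Phi^{-1}(1-\alpha)$. For $0<\eta<1$ consider the two learners
$$\psi^{\pm}(s,x)=\begin{cases}1,& s\le1-\eta,\\ \pm\,\eta^{-1}\mathbf 1(x\le z),& s>1-\eta.\end{cases}$$
Both stop if the test is about to reject, and otherwise make a large final bet.

**Proposition 2.1.** *For each of these learners, $\Pr(M>z\sqrt V)\to2\alpha-\alpha^2$ as $\eta\downarrow0$.*

Thus the martingale property alone does not control size. The learner $\psi^+$ has a constant sign but is not nondecreasing in $x$. The learner $\psi^-$ is nondecreasing but changes sign in an asymmetric way. Ruling out these two features is enough.

### 2.2 The case of monotone and sign-coherent learners

**Assumption A1.** The vector $\xi(a)$ is independent of the increments of $W$ on $[a,1]$. Each $b_j$ is continuous and positive. Each $\psi_j$ is Borel measurable, with $|\psi_j(s,x)|\le C(1+|x|)$.

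**Assumption A2** (Monotonicity). For all $j$ and $s$, the map $x\mapsto\psi_j(s,x)$ is nondecreasing.

**Assumption A3** (Sign coherence). For each $j$, one of the following holds: $\psi_j(s,\cdot)$ is odd for all $s$; $\psi_j\ge0$ everywhere; or $\psi_j\le0$ everywhere.

Call the learner *smooth* if each $\psi_j(s,\cdot)$ is continuously differentiable, with derivative $\psi_j'$ bounded uniformly in $(s,x)$. In that case write
$$\dot H_j(s)=\psi_j'(s,\xi_j(s)),\qquad A_j(u,s)=\int_u^s b_j(r)\dot H_j(r)\,dr .$$
If also $E\|\xi(a)\|^2<\infty$, define a finite signed measure $\rho$ on $\mathbb R\times[0,\infty)$ by
$$\int F\,d\rho=\sum_{j=1}^k\iint_{a<u<s<1} b_j(u)\,E\Big[H_j(u)H_j(s)\dot H_j(s)\,F\big(M+A_j(u,s),V\big)\Big]du\,ds . \tag{3}$$
This measure describes how a gain at time $u$ changes the variance contributed at a later time $s$.

**Proposition 2.2.** *Let A1 hold with a smooth learner, $E\|\xi(a)\|^2<\infty$ and $E[V^{-1}]<\infty$. Let $h$ be infinitely differentiable with compactly supported derivative, or let $h(y)=y$. Then*
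$$E\,h(Z)-E\,h\Big(\frac M{\sqrt V}\Big)=\int v^{-3/2}\,h'\Big(\frac x{\sqrt v}\Big)\,d\rho(x,v). \tag{4}$$
*Under A2 and A3, the measure $\rho$ is nonnegative.*

The main result follows from this identity and needs neither smoothness nor the moment conditions.

**Theorem 2.3.** *Under A1–A3, for every $z\in\mathbb R$,*
$$\Pr\big(M>z\sqrt V\big)\le1-\Phi(z).$$

Informally, an early gain enlarges the later coefficients and hence the standard error, so positive values of the statistic are damped. By Proposition 2.1, neither A2 nor A3 can be dropped.

## 3 Nested least squares regressions

Consider direct forecasts at a fixed horizon from two nested linear regressions that differ by $k$ predictors. Both are estimated recursively by least squares, and $P/R\to\pi\in(0,\infty)$. For multi-step forecasts, a kernel estimator of the long-run variance is used in the denominator of (1).

Clark and McCracken (2001, 2005) show that under the null, and under their stationarity, mixing and moment conditions, the statistic (their ENC-$t$) converges in distribution to
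$$\Gamma=\frac{\int_a^1s^{-1}W(s)'\Omega\,dW(s)}{\big(\int_a^1s^{-2}W(s)'\Omega^2W(s)\,ds\big)^{1/2}},\qquad a=\frac1{1+\pi}. \tag{5}$$
The $k\times k$ matrix $\Omega$ is positive definite and depends on the horizon and on the conditional heteroskedasticity. For one-step forecasts, we derive (5) again in the proof of Theorem 4.1.

Define
$$\tau=\log(1+\pi),\qquad \ell=\min(\tau,4),\qquad k_*=\frac{\operatorname{tr}(\Omega^2)}{\lambda_{\max}(\Omega)^2}.$$
The last quantity is an effective number of predictors, equal to $k$ when $\Omega$ is proportional to the identity.

**Theorem 3.1.** *Let $k\ge1$, $\pi\in(0,\infty)$, and let $\Omega$ be any nonzero positive semidefinite matrix. Put $\delta=-E[\Gamma]$.*

*(i) For every $z$, $\Pr(\Gamma>z)\le1-\Phi(z)$.*

*(ii) We have $\delta>0$ and $\int_{\mathbb R}\{1-\Phi(z)-\Pr(\Gamma>z)\}\,dz=\delta$.*

*(iii) For every $z$, $\Pr(\Gamma>z)\ge1-\Phi(z)-\sqrt\delta$. If $\tau k_*>2\ell$, then*
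$$\delta\le\frac{\ell}{2\sqrt{\tau k_*-2\ell}} .$$

Part (i) is the conjecture of Clark and West for the recursive scheme. Whenever the limit (5) holds, the test with critical value $\Phi^{-1}(1-\alpha)$ has asymptotic size at most $\alpha$. This includes multi-step and heteroskedastic forecasts with several extra predictors, where the limit depends on the unknown eigenvalues of $\Omega$.

Part (ii) says that the total under-rejection, integrated over critical values, equals the downward shift in the mean. By part (iii), the size tends to the nominal level as $k_*\to\infty$ or $\pi\to\infty$. Hence the normal quantile is the smallest critical value that is valid for all designs.

## 4 Application to the Lasso, Ridge and sign restrictions

We now work directly with the sample statistic for one-step forecasts. Let $X_t=(X_{1t}',X_{2t}')'$ be measurable with respect to the information $\mathcal F_{t-1}$, where $X_{2t}$ collects the $k$ extra predictors. The null hypothesis is
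$$Y_t=X_{1t}'\beta+\varepsilon_t,\qquad E[\varepsilon_t\mid\mathcal F_{t-1}]=0. \tag{6}$$
To forecast $Y_t$, the larger model minimizes
$$\frac12\sum_{u<t}w(u/T)\big(Y_u-X_{1u}'b-X_{2u}'\theta\big)^2+\sqrt T\lambda_1(t/T)\|\theta\|_1+\frac T2\lambda_2(t/T)\|\theta\|^2 \tag{7}$$
over $(b,\theta)$, subject to $\theta_j\ge0$ for $j$ in a given set $J$. The benchmark solves the same problem with $\theta=0$.

This family contains least squares, discounted least squares, Ridge, the Lasso and the elastic net. It also allows coefficient sign restrictions, in the spirit of Campbell and Thompson (2008). The penalties are scaled so that they affect the limit, as in Knight and Fu (2000).

Let $X_{2t}^\perp$ be the residual from the population projection of $X_{2t}$ on $X_{1t}$, and set
$$Q=E[X_{2t}^\perp X_{2t}^{\perp\prime}],\qquad S=E[\varepsilon_t^2X_{2t}^\perp X_{2t}^{\perp\prime}].$$

**Assumption A4.** The process $(X_t,\varepsilon_t)$ has fixed dimension and is strictly stationary and ergodic, with finite fourth moments. The matrices $E[X_tX_t']$ and $S$ are positive definite, and $R/T\to a\in(0,1)$. The functions $w>0$, $\lambda_1\ge0$ and $\lambda_2\ge0$ are nonrandom and continuous on $[0,1]$.

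**Assumption A5.** One of the following holds:

- (a) $\lambda_1=\lambda_2=0$ and $J=\emptyset$;
- (b) $\lambda_1=0$, $J=\emptyset$ and $QS=SQ$;
- (c) $Q$ and $S$ are diagonal.

Case (a) places no restriction on correlation or heteroskedasticity. Case (b) covers Ridge with arbitrarily correlated predictors and homoskedastic errors. Case (c) covers every estimator in (7), and always holds when $k=1$.

**Theorem 4.1.** *Under (6), A4 and A5, for every $z$,*
$$\limsup_{T\to\infty}\ \Pr(\hat t>z,\ V_T>0)\le1-\Phi(z).$$
*The same bound holds for the Diebold–Mariano statistic, obtained by replacing $e_tD_t$ in (1) with $e_tD_t-D_t^2/2$.*

The learner may be identically zero with positive probability, as the Lasso often is under the null.

## 5 Application to autoregressive $t$-ratios

Consider a first-order autoregression without deterministic terms and with root $1+c/T$. The $t$-ratio centered at the true root converges in distribution to
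$$t_c=\frac{\int_0^1J_c\,dW}{\big(\int_0^1J_c^2\,ds\big)^{1/2}},\qquad dJ_c=cJ_c\,ds+dW;$$
see Chan and Wei (1987) and Phillips (1987). The case $c=0$, $J_c(0)=0$ is the Dickey–Fuller distribution.

**Corollary 5.1.** *For every real $c$ and every initial value $J_c(0)$ independent of $W$, we have $\Pr(t_c>z)\le1-\Phi(z)$ for all $z$.*

This is Theorem 2.3 with $\xi(s)=e^{-cs}J_c(s)$, $b(s)=e^{-cs}$ and $\psi(s,x)=e^{cs}x$. Consequently, the textbook lower confidence bound for the root remains asymptotically valid along every local-to-unity sequence in this model.

## 6 Conclusions

When a forecasting model is updated, its self-normalized estimation risk is no longer normal. For monotone and sign-coherent learners, the departure is always toward under-rejection. This proves the conjecture behind the Clark–West test for recursive forecasts, and extends it to several penalized estimators.

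Two problems remain. With a rolling window, the coefficient is not a function of a scalar state of the form $\xi_j$, and the positivity argument fails. The argument also fails for the Lasso with correlated predictors, where the coordinates interact. We have neither a proof nor a counterexample in these cases.

## Appendix: Proofs

### Proof of Proposition 2.1

With probability tending to one, $W$ does not hit $z$ during $[1-\eta,1]$. If it stays above $z$, then $M/\sqrt V=W(1-\eta)/\sqrt{1-\eta}$. If it stays below $z$, then
$$\frac M{\sqrt V}=\frac{W(1-\eta)\pm\eta^{-1}\{W(1)-W(1-\eta)\}}{\sqrt{1-\eta+\eta^{-1}}}=\pm\frac{W(1)-W(1-\eta)}{\sqrt\eta}+o_P(1).$$
The leading term is standard normal and independent of $W(1-\eta)$. The rejection probability therefore tends to $\alpha+(1-\alpha)\alpha$. ∎

### Two lemmas

In both lemmas, A1 holds, the learner is smooth and $E\|\xi(a)\|^2<\infty$. Then $E[M^2]=E[V]<\infty$, the $A_j$ are bounded, and the Cauchy–Schwarz inequality gives
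$$\sum_j\iint_{u<s}b_j(u)\,\big|H_j(u)H_j(s)\dot H_j(s)\big|\,du\,ds\le CV. \tag{A.1}$$

**Lemma A.1.** *Let $F(x,v)$ be infinitely differentiable on a neighborhood of $\mathbb R\times[0,\infty)$, with $F$, $F_x$, $F_{xx}$ and $F_v$ bounded on $\mathbb R\times[0,\infty)$. Then*
$$E\big[MF(M,V)-VF_x(M,V)\big]=\int(2F_v+F_{xx})\,d\rho. \tag{A.2}$$

*Proof.* By conditioning, we may take $\xi(a)$ to be nonrandom.

*Step 1: change of measure.* For real $\gamma$, let $L_\gamma=\exp(\gamma M-\gamma^2V/2)$. The process $\xi$ is Gaussian with bounded mean and variance, and $\psi_j$ has linear growth. By Jensen's inequality, Novikov's condition holds on all sufficiently short subintervals of $[a,1]$. Hence $E[L_\gamma]=1$ (Karatzas and Shreve, 1991, Corollary 3.5.14). In particular,
$$E\big[e^{r|M|}\mathbf 1(V\le v_0)\big]\le2e^{r^2v_0/2}\qquad(r,v_0>0). \tag{A.3}$$
By Girsanov's theorem, the law of $\xi$ under $L_\gamma\,d\Pr$ is the law of the unique solution $\xi^\gamma$ of
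$$\xi_j^\gamma(s)=\xi_j(a)+\int_a^sb_j\,dW_j+\gamma\int_a^sb_j(r)\,\psi_j\big(r,\xi_j^\gamma(r)\big)\,dr .$$
A superscript $\gamma$ will mark quantities computed from the path $\xi^\gamma$. For $G\in C_c^\infty(\mathbb R)$ we have
$$E[L_\gamma G(V)]=E[G(V^\gamma)]. \tag{A.4}$$

*Step 2: differentiation.* For each realization of the noise, the equation for $\xi_j^\gamma$ is an ordinary integral equation. Its solution is differentiable in $\gamma$, and the derivative solves
$$\partial_\gamma\xi_j^\gamma(s)=\int_a^sb_jH_j^\gamma\,dr+\gamma\int_a^sb_j\dot H_j^\gamma\,\partial_\gamma\xi_j^\gamma\,dr .$$
Therefore $\partial_\gamma\xi_j^\gamma(s)=\int_a^sb_j(u)H_j^\gamma(u)e^{\gamma A_j^\gamma(u,s)}du$, and
$$\partial_\gamma V^\gamma=2\sum_j\iint_{u<s}b_j(u)H_j^\gamma(u)H_j^\gamma(s)\dot H_j^\gamma(s)\,e^{\gamma A_j^\gamma(u,s)}\,du\,ds. \tag{A.5}$$
By (A.1), $G'(V^\gamma)\partial_\gamma V^\gamma$ is bounded, locally uniformly in $\gamma$. This bound and (A.3) allow us to differentiate both sides of (A.4) under the expectation. The right side of (A.5) is a functional of the path $\xi^\gamma$, so we can return to the original measure by Step 1. The result is
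$$E\big[(M-\gamma V)L_\gamma G(V)\big]=2\int e^{\gamma x-\gamma^2v/2}\,G'(v)\,d\rho(x,v).$$
Now fix $\gamma$ and apply this equality to the function $e^{\gamma^2v/2}G(v)$ in place of $G$:
$$E\big[(M-\gamma V)e^{\gamma M}G(V)\big]=\int e^{\gamma x}\{2G'(v)+\gamma^2G(v)\}\,d\rho(x,v). \tag{A.6}$$
This is (A.2) for $F(x,v)=e^{\gamma x}G(v)$.

*Step 3: general $F$.* By (A.1) and (A.3), both sides of (A.6) are entire functions of $\gamma$. So (A.6) also holds for imaginary $\gamma$.

Any $F\in C_c^\infty(\mathbb R^2)$ can be written as $F(x,v)=\int e^{iyx}G_y(v)\,dy$. Here the $G_y$ are smooth with a common compact support, and $\|G_y\|_\infty+\|G_y'\|_\infty$ decays faster than any power of $|y|$. Fubini's theorem gives (A.2) for such $F$.

For $F$ as in the statement, multiply by $\chi(x/n)\chi(v/n)$, where $\chi\in C_c^\infty(\mathbb R)$ equals one near zero. On $\mathbb R\times[0,\infty)$ the product agrees with a function in $C_c^\infty(\mathbb R^2)$. Let $n\to\infty$. Dominated convergence applies because $E|M|$, $E[V]$ and the total variation of $\rho$ are finite. ∎

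**Lemma A.2.** *Under A2 and A3, $\rho\ge0$.*

*Proof.* Fix $j$, times $u<s$, and a bounded Borel function $F\ge0$. By A2, the variable
$$B=\dot H_j(s)\,F\big(M+A_j(u,s),V\big)$$
is nonnegative. It suffices to show that $E[H_j(u)H_j(s)B]\ge0$. This is immediate if $\psi_j$ has a constant sign, so suppose that $\psi_j$ is odd in $x$.

Let $\zeta=\inf\{r\ge u:\xi_j(r)=0\}$, with $\inf\emptyset=\infty$. Put $\sigma(r)=1$ for $r\le\zeta$ and $\sigma(r)=-1$ for $r>\zeta$. Replace $dW_j$ by $\sigma\,dW_j$, and leave $\xi(a)$ and the other coordinates unchanged. By Lévy's characterization, the new driving process is again a standard Brownian motion independent of $\xi(a)$.

Since $\xi_j$ vanishes at $\zeta$, the new state is $\sigma\xi_j$. Since $\psi_j$ is odd and $\psi_j'$ is even, $H_j$ becomes $\sigma H_j$ and $\dot H_j$ is unchanged. Hence $M$, $V$, $A_j$, $B$ and $\zeta$ are unchanged almost surely. On $\{\zeta<s\}$, the product $H_j(u)H_j(s)$ changes sign. It follows that
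$$E\big[H_j(u)H_j(s)B\,\mathbf 1(\zeta<s)\big]=0 .$$
On $\{\zeta\ge s\}$, continuity gives $\xi_j(u)\xi_j(s)\ge0$. An odd nondecreasing function vanishes at zero and never has the sign opposite to its argument. So $H_j(u)H_j(s)\ge0$ on that event. ∎

### Proofs of Proposition 2.2 and Theorem 2.3

We start under the conditions of the two lemmas. Let $h$ be infinitely differentiable with compactly supported derivative, and define
$$f(y)=\frac1{\phi(y)}\int_y^\infty\{h(r)-Eh(Z)\}\phi(r)\,dr .$$
Then
$$yf(y)-f'(y)=h(y)-Eh(Z),\qquad f(y)+yf'(y)-f''(y)=h'(y).$$
In each tail, $f$ is a constant multiple of the Mills ratio $\{1-\Phi(|y|)\}/\phi(y)$. Thus $f$, $yf$, $f'$, $yf'$ and $f''$ are bounded.

For $\epsilon>0$, take $F(x,v)=(v+\epsilon)^{-1/2}f(y)$ with $y=x/\sqrt{v+\epsilon}$. This function satisfies the conditions of Lemma A.1, and
$$2F_v+F_{xx}=(v+\epsilon)^{-3/2}\{f''(y)-f(y)-yf'(y)\}=-(v+\epsilon)^{-3/2}h'(y).$$
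With $t_\epsilon=M/\sqrt{V+\epsilon}$, the lemma gives
$$E\Big[t_\epsilon f(t_\epsilon)-\frac V{V+\epsilon}f'(t_\epsilon)\Big]=-\int(v+\epsilon)^{-3/2}\,h'\Big(\frac x{\sqrt{v+\epsilon}}\Big)d\rho. \tag{A.7}$$
We have $M=0$ almost surely on $\{V=0\}$. By bounded convergence, as $\epsilon\downarrow0$ the left side of (A.7) tends to
$$E\big[\{h(M/\sqrt V)-Eh(Z)\}\,\mathbf 1(V>0)\big]. \tag{A.8}$$

*Proposition 2.2.* Here $V>0$ almost surely. By (A.1), $\int v^{-3/2}d|\rho|\le CE[V^{-1/2}]<\infty$, so the right side of (A.7) converges by dominated convergence. This proves (4).

For $h(y)=y$, use $f\equiv1$ in the same computation. The left side of (A.7) then converges because $E|M/\sqrt V|\le(E[V]E[V^{-1}])^{1/2}<\infty$. Nonnegativity of $\rho$ is Lemma A.2. ∎

*Theorem 2.3.* By conditioning, take $\xi(a)$ to be nonrandom. Suppose first that the learner is smooth. If $h$ is nonnegative and nondecreasing, Lemma A.2 shows that the right side of (A.7) is nonpositive. Hence (A.8) is nonpositive, and
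$$E\big[h(M/\sqrt V)\mathbf 1(V>0)\big]\le Eh(Z).$$
Letting $h$ increase to the indicator of $(z,\infty)$ proves the claim.

For a general learner, truncate $\psi_j$ to $[-n,n]$ and convolve it in $x$ with a smooth even density supported on $[-1/n,1/n]$. The result $\psi_j^n$ is smooth and satisfies A2 and A3. It obeys the growth bound in A1 uniformly in $n$.

For each $s$, $\psi_j^n(s,x)\to\psi_j(s,x)$ except at the countably many discontinuities of $\psi_j(s,\cdot)$. For $s>a$, the variable $\xi_j(s)$ has a density. Dominated convergence therefore gives $E\int_a^1(H_j^n-H_j)^2ds\to0$, and $(M^n,V^n)\to(M,V)$ in probability. The set $\{(x,v):x>z\sqrt v\}$ is open in $\mathbb R\times[0,\infty)$, so
$$\Pr(M>z\sqrt V)\le\liminf_n\Pr(M^n>z\sqrt{V^n})\le1-\Phi(z).\qquad∎$$

### Proof of Theorem 3.1

A rotation of $W$ reduces $\Omega$ to $\operatorname{diag}(\omega_1,\dots,\omega_k)$ with $\omega_j\ge0$. Then $\Gamma=M/\sqrt V$ with $\xi_j=W_j$, $b_j=1$ and $\psi_j(s,x)=\omega_jx/s$. Assumptions A1–A3 hold, which proves (i).

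Put $U_j(r)=e^{-r/2}W_j(e^r)$ for $r\in[-\tau,0]$. These are independent centered Gaussian processes with covariance $e^{-|r-r'|/2}$. Their covariance operator $\mathcal C$ on $L^2[-\tau,0]$ is positive definite and has trace $\tau$. Its norm is at most $\sup_r\int e^{-|r-r'|/2}dr'\le\ell$.

The substitution $s=e^r$ gives $V=\sum_j\omega_j^2\|U_j\|^2$. Hence $V=\sum_iq_iZ_i^2$ for independent standard normals $Z_i$ and constants $q_i\ge0$ with
$$\sum_iq_i=\tau\sum_j\omega_j^2,\qquad\max_iq_i\le\ell\,\omega_{\max}^2 .$$
At least three of the $q_i$ are positive, so $E[V^{-1}]<\infty$. Proposition 2.2 with $h(y)=y$, followed by the same substitution, gives
$$\delta=E\Big[V^{-3/2}\sum_j\omega_j^3\iint_{u<s}\frac{W_j(u)W_j(s)}{u\,s^2}\,du\,ds\Big]=\frac12E\Big[V^{-3/2}\sum_j\omega_j^3\langle U_j,\mathcal CU_j\rangle\Big]>0. \tag{A.9}$$
Write $\Delta(z)=1-\Phi(z)-\Pr(\Gamma>z)$. Then $\int\Delta(z)\,dz=E[Z]-E[\Gamma]=\delta$, which proves (ii).

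For $y\ge0$ we have $\Delta(z+y)\ge\Delta(z)-\phi(0)y$. Since $\Delta\ge0$, integrating in $y$ gives $\delta\ge\Delta(z)^2/\{2\phi(0)\}\ge\Delta(z)^2$. This is the first claim in (iii).

By (A.9), $\delta\le\frac12\ell\,\omega_{\max}(E[V^{-1}])^{1/2}$. Gaussian integration by parts gives, for $\epsilon>0$,
$$1\ge E\frac V{V+\epsilon}=\sum_iq_i\,E\frac1{V+\epsilon}-2E\frac{\sum_iq_i^2Z_i^2}{(V+\epsilon)^2}\ge\Big(\sum_iq_i-2\max_iq_i\Big)E\frac1{V+\epsilon}.$$
Letting $\epsilon\downarrow0$ yields $E[V^{-1}]\le\{\omega_{\max}^2(\tau k_*-2\ell)\}^{-1}$, and the second claim follows. ∎

### Proof of Theorem 4.1

The coefficient on $X_{1t}$ is not penalized. Replacing $X_{2t}$ by $X_{2t}^\perp$ therefore changes neither forecast, and we may assume $E[X_{1t}X_{2t}']=0$. Uniform statements below refer to $t/T\in[a/2,1]$.

*Step 1: the estimators.* The martingale functional central limit theorem applies jointly to
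$$T^{-1/2}\sum_{u\le sT}X_u\varepsilon_u\qquad\text{and}\qquad T^{-1/2}\sum_{u\le sT}w(u/T)X_u\varepsilon_u .$$
The $X_2$-blocks of the limits are $S^{1/2}W(s)$ and $S^{1/2}\xi(s)$, where $\xi(s)=\int_0^sw\,dW$. By the ergodic theorem, uniformly in $t$,
$$T^{-1}\sum_{u<t}w(u/T)X_uX_u'=m(t/T)E[X_1^*]+o_P(1),\qquad m(s)=\int_0^sw(r)\,dr,$$
where $E[X_1^*]$ stands for the second-moment matrix $E[X_tX_t']$.

Let $\Pi_t$ be the coefficient matrix in the weighted regression of $X_{2u}$ on $X_{1u}$ over $u<t$. Then $\Pi_t=o_P(1)$ uniformly. Let $\hat\beta_t$ be the benchmark estimator and $\hat\theta_t$ the solution for $\theta$ in (7). Concentrating $b$ out of (7) shows that $\vartheta_t=\sqrt T\hat\theta_t$ minimizes
$$\tfrac12\vartheta'Q_t\vartheta-\vartheta'g_t+\lambda_1(t/T)\|\vartheta\|_1+\tfrac12\lambda_2(t/T)\|\vartheta\|^2$$
under the sign constraints, where uniformly in $t$
$$Q_t=m(t/T)Q+o_P(1),\qquad g_t=T^{-1/2}\sum_{u<t}w(u/T)X_{2u}\varepsilon_u+o_P(1).$$
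By strong convexity, the minimizer is continuous in $(Q_t,g_t,\lambda_1,\lambda_2)$. Hence $\vartheta_{\lfloor sT\rfloor}\Rightarrow\vartheta(s)$, the minimizer with $m(s)Q$ and $S^{1/2}\xi(s)$ in place of $Q_t$ and $g_t$. Similarly, $d_t=\sqrt T(\hat\beta_t-\beta)$ converges to a continuous process. All these limits hold jointly.

*Step 2: the statistic.* With $c_t=(-(\Pi_t\vartheta_t)',\vartheta_t')'$, we have $D_t=T^{-1/2}c_t'X_t$ and $e_t=\varepsilon_t-T^{-1/2}d_t'X_{1t}$. Therefore
$$M_T=T^{-1/2}\sum_{t>R}c_t'X_t\varepsilon_t-T^{-1}\sum_{t>R}d_t'X_{1t}X_t'c_t. \tag{A.10}$$

In the first sum, the integrand is predictable and converges jointly with the integrator. The integrator is a martingale with bounded expected quadratic variation. Under these conditions the stochastic integrals converge jointly as well (Kurtz and Protter, 1991, Theorem 2.2). The limit is $M=\int_a^1H'dW$, with $H(s)=S^{1/2}\vartheta(s)$.

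For the remaining sums we use an averaging fact. Suppose that the weights $\varphi_{T,t}$ converge weakly, in the uniform metric, to a continuous process, and that $\nu_t$ is stationary, ergodic and integrable. Then
$$T^{-1}\sum_{t>R}\varphi_{T,t}(\nu_t-E\nu_t)\to_P0 .$$
This follows by approximating the weights with step functions on a fixed grid and applying the ergodic theorem on each cell.

The limit of $c_t$ is $(0',\vartheta(s)')'$, and $E[X_{1t}X_{2t}']=0$. So the second sum in (A.10) is $o_P(1)$. Finite fourth moments give $\sum_{t>R}(e_t-\varepsilon_t)^2D_t^2=O_P(T^{-1})$. Using the averaging fact again,
$$V_T=T^{-1}\sum_{t>R}(c_t'X_t\varepsilon_t)^2+o_P(1)\Rightarrow V=\int_a^1\|H\|^2ds,$$
jointly with $M_T\Rightarrow M$.

*Step 3: the learner.* In cases (a) and (b) of A5,
$$H(s)=S^{1/2}\{m(s)Q+\lambda_2(s)I\}^{-1}S^{1/2}\xi(s).$$
The matrix multiplying $\xi(s)$ is positive definite, and it is diagonal in an orthonormal basis that does not depend on $s$. After rotating $W$, the learner is linear with positive slopes. With $w=1$ in case (a), this gives (5) with $\Omega=S^{1/2}Q^{-1}S^{1/2}$.

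In case (c), put $\sigma_j=S_{jj}^{1/2}$. Then $H_j(s)=\psi_j(s,\xi_j(s))$, with
$$\psi_j(s,x)=\frac{\sigma_j}{m(s)Q_{jj}+\lambda_2(s)}\times\begin{cases}\operatorname{sign}(x)\,(\sigma_j|x|-\lambda_1(s))_+,&j\notin J,\\(\sigma_jx-\lambda_1(s))_+,&j\in J.\end{cases}$$
In all three cases A1–A3 hold with $b_j=w$.

*Step 4: vanishing forecasts.* We claim that
$$\limsup_T\Pr(V_T>0)\le\Pr(V>0). \tag{A.11}$$
In cases (a) and (b), $V>0$ almost surely and there is nothing to prove.

In case (c), let $K_T$ be the maximum over $t>R$ of $|g_{tj}|-\lambda_1(t/T)$ for $j\notin J$ and of $g_{tj}-\lambda_1(t/T)$ for $j\in J$. By the first-order conditions, $K_T\le0$ implies that every $D_t$ is zero, and so $V_T=0$. Moreover $K_T\Rightarrow K$, the analogous maximum for the limit process, and $\{V>0\}=\{K>0\}$.

The variable $K$ is the maximum of finitely many variables of the form $\sup_{s\in[a,1]}\{\pm\sigma_j\xi_j(s)-\lambda_1(s)\}$. Each is the sum of the nondegenerate normal $\pm\sigma_j\xi_j(a)$ and an independent variable. Hence $\Pr(K=0)=0$, and (A.11) follows.

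*Step 5: conclusion.* For $\epsilon>0$,
$$\Pr(\hat t>z,V_T>0)\le\Pr(M_T\ge z\sqrt{V_T},\,V_T\ge\epsilon)+\Pr(0<V_T<\epsilon).$$
The upper limit of the first term is at most $\Pr(M\ge z\sqrt V,V\ge\epsilon)$. This is at most $\Pr(M>z'\sqrt V)$ for every $z'<z$, and hence at most $1-\Phi(z)$ by Theorem 2.3. By (A.11), the upper limit of the second term is at most $\Pr(0<V\le\epsilon)$, which tends to zero as $\epsilon\downarrow0$.

The Diebold–Mariano numerator is $M_T-\frac12\sum_{t>R}D_t^2\le M_T$. Since $\sum_{t>R}D_t^4=O_P(T^{-1})$, its squared denominator is $V_T+o_P(1)$. That denominator also vanishes when every $D_t$ is zero. Steps 4 and 5 therefore apply unchanged. ∎

## References

Campbell, J. Y. and S. B. Thompson (2008). Predicting excess stock returns out of sample: Can anything beat the historical average? *Review of Financial Studies* 21, 1509–1531.

Chan, N. H. and C. Z. Wei (1987). Asymptotic inference for nearly nonstationary AR(1) processes. *Annals of Statistics* 15, 1050–1063.

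Clark, T. E. and M. W. McCracken (2001). Tests of equal forecast accuracy and encompassing for nested models. *Journal of Econometrics* 105, 85–110.

Clark, T. E. and M. W. McCracken (2005). Evaluating direct multistep forecasts. *Econometric Reviews* 24, 369–404.

Clark, T. E. and M. W. McCracken (2012). Reality checks and comparisons of nested predictive models. *Journal of Business & Economic Statistics* 30, 53–66.

Clark, T. E. and K. D. West (2006). Using out-of-sample mean squared prediction errors to test the martingale difference hypothesis. *Journal of Econometrics* 135, 155–186.

Clark, T. E. and K. D. West (2007). Approximately normal tests for equal predictive accuracy in nested models. *Journal of Econometrics* 138, 291–311.

Corradi, V., J. Fosten and D. Gutknecht (2024). Predictive ability tests with possibly overlapping models. *Journal of Econometrics* 241.

de la Peña, V. H., M. J. Klass and T. L. Lai (2004). Self-normalized processes: Exponential inequalities, moment bounds and iterated logarithm laws. *Annals of Probability* 32, 1902–1933.

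Diebold, F. X. and R. S. Mariano (1995). Comparing predictive accuracy. *Journal of Business & Economic Statistics* 13, 253–263.

Escanciano, J. C. and R. Parra (2024). Extending the scope of inference about predictive ability to machine learning methods. arXiv:2402.12838.

Giacomini, R. and H. White (2006). Tests of conditional predictive ability. *Econometrica* 74, 1545–1578.

Hansen, P. R. and A. Timmermann (2015). Equivalence between out-of-sample forecast comparisons and Wald statistics. *Econometrica* 83, 2485–2505.

Karatzas, I. and S. E. Shreve (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer.

Knight, K. and W. Fu (2000). Asymptotics for lasso-type estimators. *Annals of Statistics* 28, 1356–1378.

Kurtz, T. G. and P. Protter (1991). Weak limit theorems for stochastic integrals and stochastic differential equations. *Annals of Probability* 19, 1035–1070.

Phillips, P. C. B. (1987). Towards a unified asymptotic theory for autoregression. *Biometrika* 74, 535–547.

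Pincheira, P., N. Hardy and F. Muñoz (2021). "Go wild for a while!": A new test for forecast evaluation in nested models. *Mathematics* 9.

Pitarakis, J.-Y. (2025). A novel approach to predictive accuracy testing in nested environments. *Econometric Theory* 41.

Shin, J., A. Ramdas and A. Rinaldo (2019). Are sample means in multi-armed bandits positively or negatively biased? *Advances in Neural Information Processing Systems* 32.

Stein, C. (1986). *Approximate Computation of Expectations*. Institute of Mathematical Statistics.

West, K. D. (1996). Asymptotic inference about predictive ability. *Econometrica* 64, 1067–1084.

Woodroofe, M. (1989). Very weak expansions for sequentially designed experiments: Linear models. *Annals of Statistics* 17, 1087–1102.

Woodroofe, M. and D. S. Coad (1997). Corrected confidence sets for sequentially designed experiments. *Statistica Sinica* 7, 53–74.
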